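\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}
\title{Whitney's inequality on continua without rectifiable arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the converse of the theorems of Whitney and Schwartz on compact sets whose points are joined by short curves. For all $n\ge2$ and $k\ge1$ we construct a continuum in $\R^n$ on which the derivatives of order at most $k$ of a smooth function can be prescribed independently, up to an arbitrarily small error, while for every $m>k$ the supremum norm of $m$-jets is equivalent to the Whitney norm. It contains no rectifiable arc, yet every distribution supported on it is a finite sum of derivatives of measures on it. We characterize the compact sets with this last property by a single H\"older estimate. In dimension three and higher we show that the property is not invariant under $C^k$ diffeomorphisms for any finite $k$, so that it has no metric characterization.
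\end{abstract}
\maketitle

\section{Introduction}

A bound for the derivatives of a function on a compact set is ordinarily turned into a bound for its Taylor remainders by integrating along curves in the set. This is how Whitney compared the two natural norms on jets, and it is the basis of Schwartz's structure theorem for distributions with a given support. For first derivatives the curves are known to be unavoidable. In this paper we settle the corresponding question for higher derivatives: no curves are needed at all (Theorem \ref{thm:main}). We also give a necessary and sufficient condition for the conclusion of Schwartz's theorem (Theorem \ref{thm:S}), and show that in dimension at least three no condition on lengths and distances can take its place (Corollary \ref{cor:noninv}).

\subsection{Jets and supports of distributions}

Let $K\subset\R^n$ be compact. Functions are real valued, and ``smooth'' means $C^\infty$ on the whole space. Let $T^m_xf$ be the Taylor polynomial of $f$ of degree $m$ at $x$, and put
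\[
|f|_m:=\max_{|\al|\le m}\sup_K|\p^\al f|,\qquad
\|f\|_m:=|f|_m+\max_{|\al|\le m}\ \sup_{x\ne y\in K}\frac{|\p^\al(f-T^m_xf)(y)|}{|x-y|^{m-|\al|}}.
\]
By Whitney's extension theorem \cite{W1}, $\|f\|_m$ is comparable to the least $C^m$ norm of a function having the same $m$-jet as $f$ on $K$. We consider two properties of $K$.
\begin{itemize}
\item[$(W_m)$] There is $C$ such that $\|f\|_m\le C|f|_m$ for all smooth $f$.
\item[$(S)$] Every distribution supported in $K$ is a finite sum $\sum\p^\al\mu_\al$, where the $\mu_\al$ are finite signed measures supported in $K$.
\end{itemize}
We call $(W_m)$ \emph{Whitney's inequality}. The two properties are connected by a standard consequence of the extension theorem \cite[\S2.3]{H}: a distribution $u$ of order at most $m$ supported in $K$ satisfies
\begin{equation}\label{eq:dist}
|u(f)|\le C_u\|f\|_m\quad\text{for all smooth }f.
\end{equation}
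This is the only quoted result, beyond basic functional analysis, that the proofs use.

\subsection{The converse problem}

The set $K$ is \emph{quasiconvex} if any $x,y\in K$ are joined in $K$ by a curve of length at most $C|x-y|$. It is \emph{regular} if this holds with $C|x-y|^\gamma$ for some $\gamma>0$. Whitney's argument \cite{W2} shows that quasiconvex sets satisfy $(W_m)$ for all $m$. Schwartz \cite[Ch.~III]{Sch} proved that regular sets satisfy $(S)$. It is a classical question to what extent such hypotheses are necessary.\footnote{For background see \cite{M}, \cite[\S2.3]{H} and \cite{B}. As we recall it, the necessity of regularity for condition (b) of Theorem \ref{thm:S}, when $K$ is connected, is conjectured in \cite{B}. In that literal form it fails for the elementary reason given in Example \ref{ex:sin}, which may well be known.}

In order one the answer is complete. A connected set with $(W_1)$ is quasiconvex, by a theorem of Glaeser \cite{G} (see \cite[Theorem 2.3.9]{H}). Frerick, Loosveldt and Wengenroth \cite{FLW} proved a pointwise version. On the dual side, Smirnov \cite{Sm} showed that a vector measure whose divergence is a measure decomposes into rectifiable curves lying in its support.

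In higher order the closest work is that of Zobin, on the parallel problem for open sets. For each $m\ge2$ he constructed a planar domain from which functions with bounded derivatives of order $m$ extend, although this fails in all lower orders \cite{Z1}. Such a domain is not quasiconvex, and it cannot be finitely connected \cite{Z2}; see also \cite{SZ}. The discovery that higher derivatives can be better behaved than first derivatives is therefore his. Any two points of a domain are joined by rectifiable curves, however, so these examples leave open whether some weaker condition on curves is necessary.

\subsection{Results}

We say that $K$ is \emph{$k$-free} if the jets $(\p^\al f|_K)_{|\al|\le k}$ of smooth functions are uniformly dense in the space of all families $(g_\al)_{|\al|\le k}$ of continuous functions on $K$. On such a set the derivatives of order at most $k$ exert no control over one another. We prove the following.
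\begin{itemize}
\item For all $n\ge2$ and $k\ge1$ there is a nondegenerate continuum in $\R^n$ which is $k$-free and satisfies $(W_m)$ for every $m>k$. It has property $(S)$, and every rectifiable curve in it is constant (Theorem \ref{thm:main}).
\item A compact set satisfies $(S)$ if and only if
\[
|f(x)-f(y)|\le C|x-y|^\gamma|f|_m\qquad(x,y\in K)
\]
for some $m$, $C$ and $\gamma>0$ (Theorem \ref{thm:S}). Moreover $(W_m)$ implies $(W_{m+1})$ for $m\ge1$ (Theorem \ref{thm:up}). This determines the sets of orders in which Whitney's inequality can hold (Corollary \ref{cor:orders}).
\item For all $n\ge3$ and $k\ge1$ there is a $C^k$ diffeomorphism of $\R^n$ which carries a continuum satisfying $(S)$ onto one that is $m$-free for every $m$ (Corollary \ref{cor:noninv}).
\end{itemize}

\begin{remarks}\mbox{}
\begin{itemize}
\item The criterion for $(S)$ is analytic. The third result explains why: a criterion invariant under bi-Lipschitz maps, or even under $C^k$ diffeomorphisms, does not exist when $n\ge3$. We do not decide this last point for $n=2$.
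\item The construction rests on a simple observation. Suppose two pieces of a set are connected by many tiny links. Each link may transmit the higher Taylor coefficients of $f$ very badly, and still transmit the value of $f$ well. If the links are in general position, the values determine the whole Taylor polynomial. This mechanism is available in order $k+1$, and the parameters can be chosen so that it is too weak in order $k$.
\end{itemize}
\end{remarks}

\section{Criteria for arbitrary compact sets}

In this section $K\subset\R^n$ is any compact set.

\subsection{Truncation}

The next lemma localizes a global inequality. A truncation plays a similar role in the proof of \cite[Theorem 2.3.9]{H}.

\begin{lem}\label{lem:trunc}
Let $m\ge1$, $x,y\in K$ and $0<r\le1$. Then either every smooth $g$ satisfies
\begin{equation}\label{eq:local}
|g(y)-g(x)|\le\max_{1\le|\al|\le m}r^{|\al|}\sup_{K\cap B(y,r)}|\p^\al g|,
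\end{equation}
or there is a smooth $F$ with $F(x)=0$, $F(y)=1$ and $|\p^\al F|\le C(m,n)\,r^{-|\al|}$ on $K$ for $|\al|\le m$.
\end{lem}

\begin{proof}
If $g$ violates \eqref{eq:local}, normalize it so that $g(x)=0$ and $g(y)=1$. Then $|\p^\al g|\le r^{-|\al|}$ on $K\cap B(y,r)$ for $1\le|\al|\le m$. Fix a smooth $\chi$ supported in the open unit ball with $\chi(0)=1$, and take $F(z)=\chi((z-y)/r)\sin(\pi g(z)/2)$.
\end{proof}

\subsection{Schwartz's property}

\begin{thm}\label{thm:S}
The following are equivalent.
\begin{enumerate}
\item $K$ satisfies $(S)$.
\item For every $l$ there are $l'$ and $C$ such that $\|f\|_l\le C|f|_{l'}$ for all smooth $f$.
\item There are $m\ge1$, $\gamma>0$ and $C$ such that $|f(x)-f(y)|\le C|x-y|^\gamma|f|_m$ for all smooth $f$ and all $x,y\in K$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (a) and (b) is standard, and we recall the argument. Assume (b). By \eqref{eq:dist}, a distribution supported in $K$ is bounded by a multiple of some $|f|_{l'}$. The Hahn--Banach and Riesz theorems then give (a). Assume (a), and let $Y$ be the Banach space of linear functionals bounded for the seminorm $\|\cdot\|_l$. Its elements are distributions supported in $K$. Hence $Y$ is the union of the closed, convex, symmetric sets $\{u\in Y:|u(f)|\le j|f|_j\text{ for all }f\}$, $j\ge1$. By Baire's theorem one of them contains a ball about $0$, and Hahn--Banach gives (b).

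The case $l=1$ of (b) implies (c) with $\gamma=1$.

Assume (c). Let $x,y\in K$, $0<\delta=|x-y|\le1$ and $r=\delta^{\gamma/(2m)}$. A function $F$ as in Lemma \ref{lem:trunc} would give $1\le C\delta^\gamma r^{-m}=C\delta^{\gamma/2}$. So \eqref{eq:local} holds whenever $\delta\le\delta_0$, for some $\delta_0>0$. Given a smooth $f$ and an integer $s$, put
\[
g(z):=(T^s_zf)(y),\qquad\text{so that}\qquad \p_ig(z)=\sum_{|\beta|=s}\p^\beta\p_if(z)\frac{(y-z)^\beta}{\beta!}.
\]
On $K\cap B(y,r)$ we have $|\p^\al g|\le Cr^{s+1-|\al|}|f|_{s+m}$ for $1\le|\al|\le m$. Thus \eqref{eq:local} yields
\[
|f(y)-T^s_xf(y)|\le C\delta^{\gamma(s+1)/(2m)}|f|_{s+m}.
\]
Given $l$, choose $s\ge l$ so that the exponent is at least $l$. Discarding the terms of $T^s_xf$ of degree greater than $j$, we obtain $|f(y)-T^j_xf(y)|\le C\delta^j|f|_{s+m}$ for $j\le l$. For $\delta>\delta_0$ this is trivial. Applying it to $\p^\al f$ with $j=l-|\al|$ gives $\|f\|_l\le C|f|_{s+m+l}$.
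\end{proof}

\begin{remarks}\label{rem:S}\mbox{}
\begin{enumerate}
\item If $m\ge1$, then $(W_m)$ implies (c) with the same $m$ and $\gamma=1$, and hence implies $(S)$.
\item If $K$ is infinite and $m$-free, then (c) fails for this $m$. Indeed, given $x\ne y$, take a continuous $g:K\to[0,1]$ with $g(x)=0$ and $g(y)=1$, and approximate $(g,0,\dots,0)$ by jets. Then (c) would give $1\le C|x-y|^\gamma$.
\item By (c), property $(S)$ is invariant under $C^\infty$ diffeomorphisms, and passes from $K$ to $K\times\{0\}\subset\R^{n+1}$.
\end{enumerate}
\end{remarks}

\begin{example}\label{ex:sin}
Let $K$ consist of $P_0=0$ and the points $P_x=(x,x\sin(1/x))$, $0<x\le1$. This arc has infinite length. Its length element is at most $C\,dx/x$. Integrating $\nabla f\cdot dz$ by parts along it gives $|f(P_x)-f(P_0)|\le Cx|f|_2$. Hence $|f(P_x)-f(P_{x'})|\le Cx|f|_2$ for $x'<x$. If $x'\ge x/2$, the same difference is also at most $C|f|_1(x-x')/x$. So (c) holds with $m=2$ and $\gamma=1/2$, and $K$ satisfies $(S)$.
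\end{example}

\subsection{Raising the order}

\begin{thm}\label{thm:up}
If $m\ge1$, then $(W_m)$ implies $(W_{m+1})$.
\end{thm}

\begin{proof}
Let $\lambda\ge1$, $x,y\in K$, $0<\delta=|x-y|\le1/\lambda$ and $r=\lambda\delta$. A function $F$ as in Lemma \ref{lem:trunc} would satisfy
\[
1=F(y)\le|T^m_xF(y)|+\|F\|_m\delta^m\le C/\lambda,
\]
because $F(x)=0$ and $\|F\|_m\le Cr^{-m}$. Here $C$ is independent of $\lambda$. Fix $\lambda>C$, so that \eqref{eq:local} holds.

Let $g=f-T^{m+1}_xf$. Applying $(W_m)$ to the functions $\p_if$ gives
\[
|\p^\al g(z)|\le C|f|_{m+1}|z-x|^{m+1-|\al|}\qquad(z\in K,\ 1\le|\al|\le m+1).
\]
Now \eqref{eq:local} supplies the remaining estimate $|g(y)|\le C|f|_{m+1}\delta^{m+1}$. For $\delta>1/\lambda$ that estimate is trivial.
\end{proof}

\section{Construction of the continuum}\label{sec:constr}

Fix $n\ge2$ and $k\ge1$. The continuum is obtained, like the Koch curve, by repeatedly replacing segments with copies of a finite pattern. The pattern depends on an integer $a\ge2$. This integer is required to be large, in terms of $n$ and $k$, in the proofs of Lemmas \ref{lem:bridge} and \ref{lem:edges}. In this section and in those two proofs, $C$ denotes constants which depend only on $n$ and $k$, and not on $a$. We write $\bfe=(1,0,\dots,0)$ and $z=(z_1,z')\in\R\times\R^{n-1}$.

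\subsection{Lenses}

An \emph{edge} of the lattice $h\Z^n$ is a segment $e=[p,q]$ joining two lattice points at distance $|e|=h$.

\begin{defn}
The \emph{lens} of $[0,h\bfe]$ is the double cone $\{z:|z'|\le\frac14\min(z_1,h-z_1)\}$. The lens $\La(e)$ of any other segment is defined by a rigid motion.
\end{defn}

The lens $\La(e)$ has diameter $|e|$ and lies within distance $|e|/8$ of $e$. The lenses of two distinct edges of $h\Z^n$ can meet only in a common endpoint. If the edges have no common endpoint, they are at distance at least $h$, and their lenses are at distance at least $3h/4$.

\begin{lem}[Gluing]\label{lem:glue}
Suppose smooth functions $f_e$ and $f_v$ are assigned to finitely many edges $e$ of $h\Z^n$ and to their endpoints $v$, and that $f_e=f_v$ near $v$ whenever $v$ is an endpoint of $e$. Then there is a smooth function which equals $f_e$ near $\La(e)$ for every $e$. The same holds for functions of $(z,t)\in\R^n\times\R$, with ``near'' referring to $z$ alone.
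\end{lem}

\begin{proof}
Choose $r>0$ so that $f_e=f_v$ on $B(v,r)$ for all such pairs. For small $\eta$, the open $\eta$-neighborhoods of two distinct lenses meet only within distance $r$ of a common endpoint. So the $f_e$ define one smooth function on the union of these neighborhoods. Multiply it by a cutoff function of $z$.
\end{proof}

\subsection{Joints}

Put $b=(k+1)^2$ and
\[
Z:=\{(1+x_1,\ x_1+(k+1)x_2,\ x_3,\dots,x_n):x\in\{0,\dots,k\}^n\}\subset[1,b-2]\times[0,b]^{n-1}.
\]
Distinct points $z\in Z$ have distinct projections $z'$. Since $Z$ is an invertible affine image of $\{0,\dots,k\}^n$, the maximum of $|Q|$ on $Z$ is a norm on polynomials $Q$ of degree at most $k$. Let $\ell=ab$.

\begin{defn}
The \emph{joint} with \emph{base point} $u\in\Z^n$ is the graph formed by all edges of $\Z^n$ lying in the two faces $u+\{0,\ell\}\times[0,\ell]^{n-1}$ or in the segments $u+[0,\ell]\times\{az'\}$, $z\in Z$. Its \emph{ports} are the edges $[u+az,\,u+az+\bfe]$, $z\in Z$. Its \emph{terminals} are $u$ and $u+\ell\bfe$.
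\end{defn}

Deleting the ports splits a joint into two connected halves, one containing each terminal. Each endpoint of a port is joined to the terminal in its half by a path of at most $n\ell$ edges in that half.

\subsection{The pattern}

Let $\kappa=2k+1$, and let $R$ be the least positive odd multiple of $\kappa$ with $R^{n-1}\ge a^{k+1/2}$. Then $R^{n-1}\le Ca^{k+1/2}$. Put
\[
A=a^{k+1},\qquad d=A\ell,\qquad M=AR,\qquad W=M\ell=Rd,\qquad N=16nW.
\]
For $w\in\{0,d,\dots,(R-1)d\}^{n-1}$, the \emph{row} $w$ is the union of the $M$ joints with base points $(N/2+i\ell,w)$, $0\le i<M$. Consecutive joints of a row share a face. Distinct rows are disjoint, since $d>\ell$. The left and right ends of the row are the points $(N/2,w)$ and $(N/2+W,w)$.

List the rows as $w_1=0,w_2,\dots$ so that consecutive ones differ by $\pm d$ in a single coordinate. We add the following lattice paths, called \emph{links}.
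\begin{itemize}
\item The segment from $0$ to the left end of $w_1$.
\item The segment between the right ends of $w_i$ and $w_{i+1}$ for odd $i$, and between their left ends for even $i$.
\item A path from the right end of the last row $w$. It runs straight to $(N/2+2W,w)$, then by a shortest lattice path to $(N/2+2W,0)$, and then straight to $N\bfe$.
\end{itemize}
The \emph{pattern} $H$ is the union of the rows and links. The number of rows is odd. So one travels from $0$ to $N\bfe$ by following all the links and passing once from terminal to terminal of every joint. Number the joints $1,\dots,L$ in this order.

\begin{lem}\label{lem:pattern}
The graph $H$ is connected and has the following properties.
\begin{enumerate}
\item The lens of every edge of $H$ lies in $\La([0,N\bfe])$.
\item Deleting the ports leaves $L+1$ disjoint connected graphs $H_0\ni0,\ H_1,\dots,\ H_L\ni N\bfe$. Every port of joint $c$ joins $H_{c-1}$ to $H_c$.
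\item $C^{-1}a^{k-1/2}N\le L\le Ca^{k-1/2}N$ and $A/N\le1/a$. The links have total length at most $Ca^{k+1/2}N$.
\item The set of base points is a disjoint union of $L/\kappa^n$ translates of $NG$, where $G=(16n\kappa)^{-1}\{0,\dots,\kappa-1\}^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): This is clear for edges on the axis. The others lie in $[N/2,N/2+2W]\times[0,W]^{n-1}$. Within distance $1$ of this box we have $|z'|\le nW$ and $\min(z_1,N-z_1)\ge8nW-3W\ge4nW$.

(b): The links are pairwise disjoint. Each of them meets the rows only in the end faces that it was chosen to connect.

(c): We have $L=MR^{n-1}=NR^{n-1}/(16nab)$ and $N\ge aA$. The links have total length at most $R^{n-1}d+2N$, and $d\le N$.

(d): Both $M$ and $R$ are multiples of $\kappa$, and $W/\kappa=N/(16n\kappa)$.
\end{proof}

\subsection{The limit set}

We define finite families of edges of $N^{-j}\Z^n$, called \emph{generation} $j$. Each edge carries an integer \emph{label} $\tau\ge0$. Generation $0$ is the edge $[0,\bfe]$ with label $0$. Generation $j+1$ consists of the \emph{children} of the edges $e$ of generation $j$.
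\begin{itemize}
\item If $e$ has label $0$, its children are its $N$ equal subsegments, with label $0$.
\item If $e$ has label $\tau\ge1$, map $[0,N\bfe]$ onto $e$ by a similarity whose linear part is $N^{-j-1}$ times a signed permutation matrix. The children of $e$ are the images of the edges of $H$. The ports get label $\tau-1$, and the others get label $0$.
\end{itemize}
There is one exception to the first rule. Let $j_1=0$ and $j_{\nu+1}=j_\nu+\nu+\nu^2$. For each edge of generation $j_\nu$, we \emph{mark} one of its descendants in generation $j_\nu+\nu$, and give it the label $\nu^2$ in place of $0$. By induction all labels in generation $j_\nu$ are $0$. So an edge of generation $j_\nu$ is simply subdivided for the next $\nu$ generations, and the marked edge is one of its $N^\nu$ equal subsegments.

\begin{defn}\label{def:K}
Let $K$ be the intersection over $j$ of the unions of the lenses of generation $j$. For an edge $e$ of any generation, let $K_e=K\cap\La(e)$.
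\end{defn}

The lens of a child lies in the lens of its parent. The children of $e$ form a connected graph containing the endpoints of $e$. Hence $K$ is a decreasing intersection of continua, and is a continuum containing the endpoints of all edges. Also $K_e$ is the union of the sets $K_{e'}$ over the children $e'$ of $e$. From now on $K$ denotes this set, and ``edge'' means an edge of some generation.

\begin{lem}\label{lem:sparse}
Let $e$ have label $0$ and generation $j$, and let $J\ge j$. Then the segment $e$ is a union of non-overlapping edges, each of which is marked or of generation $J$. The marked ones have total length at most $2|e|/N$.
\end{lem}

\begin{proof}
Subdivide $e$ repeatedly, stopping at marked edges and at generation $J$. (Since $e$ has label $0$, it is not itself marked.) If $j_\mu\ge j$, the marked edges of generation $j_\mu+\mu$ so obtained have total length at most $N^{-\mu}|e|$. Let $\nu$ be least with $j_\nu+\nu>j$. The preceding bound applies to all $\mu>\nu$, and to $\mu=\nu$ if $j\le j_\nu$. If $j>j_\nu$, then $e$ contains at most one marked edge of generation $j_\nu+\nu$, of length at most $|e|/N$. In either case the total is at most $(N^{-1}+N^{-2}+\cdots)|e|$.
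\end{proof}

\section{Derivatives of order at most $k$}

\subsection{Crossing a labelled edge}

Across an edge with a large label, a function can change from one polynomial to another while its derivatives of order $k$ stay small on $K$.

\begin{lem}\label{lem:bridge}
If $a$ is large enough, there is a constant $B$ with the following property. Let $e$ be an edge with label $\tau$ and endpoints $p,q$, in either order. Let $Q$ be a polynomial of degree at most $k-1$ with $|\p^\al Q|\le|e|^{-|\al|}$ on $\La(e)$ for all $\al$. Then there is a smooth $g$, equal to $0$ near $p$ and to $Q$ near $q$, such that on $K_e$
\[
|\p^\al g|\le B|e|^{-|\al|}\quad(|\al|<k),\qquad|\p^\al g|\le B\,2^{-\tau}|e|^{-k}\quad(|\al|=k).
\]
\end{lem}

\begin{proof}
For $\tau=0$, multiply $Q$ by a smooth step function of the coordinate along $e$. This works for all $B\ge B_0(n,k)$. Let $\tau\ge1$ and assume the lemma for $\tau-1$. After a similarity, $e=[0,N\bfe]$ and its children are the edges of $H$. We take $p=0$; for the other order, reverse the numbering of the joints. Let $u_c$ be the base point of joint $c$.

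We first distribute $Q$ among the joints. The polynomials $\xi\mapsto(\xi-v)^\beta$, with $|\beta|=k-1$ and $v\in G$, span all polynomials of degree at most $k-1$. Indeed, by Lagrange interpolation in $v$ their span contains $(\xi-v)^\beta$ for every $v\in\R^n$, and differentiating in $v$ produces every monomial. For each translate $u+NG$ in Lemma \ref{lem:pattern}(d), the polynomial $Q(u+N\xi)$ has coefficients bounded by $1$. Expand it in this spanning set with coefficients bounded by $C$, and average over the $L/\kappa^n$ translates. This gives
\[
Q=\sum_{c=1}^LQ_c,\qquad Q_c(z)=\sum_{|\beta|=k-1}q_{c,\beta}(z-u_c)^\beta,\qquad|q_{c,\beta}|\le\frac{CN^{1-k}}{L}.
\]
The partial sums $P_c=Q_1+\dots+Q_c$, with $P_0=0$, satisfy $|\p^\al P_c|\le C_1N^{-|\al|}$ on $\La(e)$, where $C_1=C_1(n,k)$. On the lens of a port of joint $c$ we have $|z-u_c|\le Ca$. There, by Lemma \ref{lem:pattern}(c),
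\[
|\p^\al Q_c|\le Ca^{k-1}N^{1-k}/L\le Ca^{-1/2}N^{-k}\le\tfrac12N^{-k}
\]
for all $\al$, if $a$ is large.

Ports have length $1$ and label $\tau-1$. So for each port $e'$ of joint $c$, the inductive hypothesis gives a smooth $g_{e'}$, equal to $0$ near the endpoint in $H_{c-1}$ and to $Q_c$ near the endpoint in $H_c$. On $K_{e'}$ its derivatives of order less than $k$ are at most $\frac12BN^{-k}$, and those of order $k$ are at most $B2^{-\tau}N^{-k}$. Assign $P_c$ to the edges of $H_c$ and $P_{c-1}+g_{e'}$ to the port $e'$, and apply Lemma \ref{lem:glue}. The $P_c$ have no derivatives of order $k$. Hence the resulting function has the required bounds with $B=\max(B_0,2C_1)$.
\end{proof}

\subsection{Freeness}

\begin{prop}\label{prop:free}
The set $K$ is $k$-free.
\end{prop}

\begin{proof}
Let $h$ be smooth. Constants in this proof may depend on $h$ and $a$, but not on $\nu$. Put $\rho=N^{-j_\nu}$. For an edge $e=[p,q]$ of generation $j_\nu$, the polynomial $Q_e=T^{k-1}_qh-T^{k-1}_ph$ satisfies $|\p^\al Q_e|\le C\rho^{k-|\al|}$ on $\La(e)$. The marked subsegment $e^*$ of $e$ has length $\rho N^{-\nu}$ and label $\nu^2$. Apply Lemma \ref{lem:bridge} on $e^*$ to $Q_e/(C\rho^k)$. We obtain $g_e$, equal to $0$ near the end of $e^*$ closer to $p$ and to $Q_e$ near the other end, such that on $K_{e^*}$
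\[
|\p^\al g_e|\le C\rho N^{\nu k}\quad(|\al|<k),\qquad|\p^\al g_e|\le C2^{-\nu^2}N^{\nu k}\quad(|\al|=k).
\]
Both bounds tend to $0$ as $\nu\to\infty$, since $j_\nu\ge(\nu-1)^2$.

Of the $N^\nu$ subsegments of $e$, assign $T^{k-1}_ph$ to those before $e^*$, $T^{k-1}_ph+g_e$ to $e^*$, and $T^{k-1}_qh$ to those after it. Gluing over all $e$ gives smooth functions $f_\nu$. Uniformly on $K$, we have $\p^\al f_\nu\to\p^\al h$ for $|\al|<k$ and $\p^\al f_\nu\to0$ for $|\al|=k$.

Take $h=z^\beta/\beta!$ with $|\beta|=k$, and let $\chi$ be any smooth function. The $k$-jets of $\chi(h-f_\nu)$ converge to the family whose entry of index $\beta$ is $\chi$ and whose other entries vanish. Therefore, if measures $\mu_\al$ on $K$ satisfy
\begin{equation}\label{eq:rel}
\sum_{|\al|\le k}\int\p^\al f\,d\mu_\al=0\quad\text{for all smooth }f,
\end{equation}
then $\mu_\beta=0$ for $|\beta|=k$.

Suppose some $\mu_\al$ in \eqref{eq:rel} is nonzero, and let $s$ be the largest order $|\al|$ of such a measure. Replacing $f$ by $\p_1^{k-s}f$ gives a relation of the form \eqref{eq:rel} with a nonzero measure in order $k$. This is impossible. So all $\mu_\al$ vanish, and the jets are dense by Hahn--Banach.
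\end{proof}

\section{Derivatives of order greater than $k$}

\subsection{Taylor polynomials along edges}

Fix a smooth $f$. Write $T_x=T^k_xf$ and $F=\max_{|\al|=k+1}\sup_K|\p^\al f|$.

\begin{defn}
For a polynomial $Q$ of degree at most $k$, and for an edge $e=[p,q]$, put
\[
[Q]_{x,r}:=\max_{|\al|\le k}r^{|\al|-k}|\p^\al Q(x)|,\qquad D(e):=\max_{v\in\{p,q\}}[T_q-T_p]_{v,|e|}.
\]
\end{defn}

The norm $[Q]_{x,r}$ is nonincreasing in $r$. It changes by a bounded factor when $x$ moves by a bounded multiple of $r$. In particular,
\begin{equation}\label{eq:move}
[T_q-T_p]_{x,r}\le C\,D(e)\qquad\text{if }|e|\le r\text{ and }|x-p|\le nr.
\end{equation}
Taylor's theorem on the segment $e$ gives
\begin{equation}\label{eq:taylor}
D(e)\le C|e|\max_{|\al|=k+1}\sup_e|\p^\al f|.
\end{equation}
The segment is not contained in $K$, and our task is to replace this supremum by $F$.

\begin{lem}\label{lem:edges}
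If $a$ is large enough, independently of $f$, then $D(e)\le CAF|e|$ for every edge $e$.
\end{lem}

\begin{proof}
Let $\Theta$ be the least number such that $D(e)\le\Theta|e|$ for all edges with label $0$, and $D(e)\le A\Theta|e|$ for all other edges. It is finite by \eqref{eq:taylor}. We show that $\Theta\le CF+\Theta/2$, which proves the lemma.

\emph{Edges with positive label.} Apply a similarity, and multiply $f$ by a constant so that all ratios $D(e')/|e'|$ are unchanged. We may then assume that $e=[0,N\bfe]$ and that its children are the edges of $H$. Thus $D(e')\le A\Theta$ for ports $e'$, and $D(e')\le\Theta$ for the other children.

Consider a joint with terminals $u$ and $v=u+\ell\bfe$, and a port $[x,x+\bfe]$ with $x=u+az$, $z\in Z$. Write
\[
T_v-T_u=(T_x-T_u)+(T_{x+\bfe}-T_x)+(T_v-T_{x+\bfe}),
\]
and evaluate these polynomials at $x$. The middle term contributes at most $A\Theta$. Each outer term telescopes along at most $n\ell$ edges of the joint which are not ports. By \eqref{eq:move} with $r=\ell$, each such edge contributes at most $C\ell^k\Theta$. Since $A=a^{k+1}$ and $\ell=ab$,
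\[
|(T_v-T_u)(u+az)|\le Ca^{k+1}\Theta\qquad\text{for all }z\in Z.
\]
The maximum over $Z$ is a norm on polynomials of degree at most $k$. It follows that
\[
[T_v-T_u]_{u,a}\le Ca\Theta.
\]
Now telescope from $0$ to $N\bfe$, using this estimate for each joint and \eqref{eq:move} for each edge of a link. By Lemma \ref{lem:pattern}(c),
\[
D(e)\le CLa\Theta+Ca^{k+1/2}N\Theta\le Ca^{-1/2}A\Theta N\le\tfrac12A\Theta|e|
\]
if $a$ is large.

\emph{Edges with label $0$.} Decompose $e$ as in Lemma \ref{lem:sparse} and telescope using \eqref{eq:move}. The marked edges contribute at most $CA\Theta|e|/N$. The remaining edges have length $N^{-J}$ and endpoints in $K$. By \eqref{eq:taylor} and continuity, they contribute at most $C(F+o(1))|e|$ as $J\to\infty$. Since $A/N\le1/a$, we obtain $D(e)\le(CF+\Theta/2)|e|$ if $a$ is large.
\end{proof}

We now fix $a$ so that Lemmas \ref{lem:bridge} and \ref{lem:edges} hold. Constants may henceforth depend on it.

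\subsection{Arbitrary pairs of points}

\begin{prop}\label{prop:pairs}
For all $x,y\in K$ and $|\al|\le k$,
\[
|\p^\al(f-T^k_xf)(y)|\le CF|x-y|^{k+1-|\al|}.
\]
\end{prop}

\begin{proof}
Put $h_j=N^{-j}$. Each $x\in K$ lies in a lens of every generation, and each generation is finite. So there are edges $e_0(x),e_1(x),\dots$, each a child of the preceding one, whose lenses contain $x$. Let $p_i$ be either endpoint of $e_i(x)$. The points $p_i$ and $p_{i+1}$ are joined by a path of boundedly many children of $e_i(x)$. Lemma \ref{lem:edges} and \eqref{eq:move} give $[T_{p_{i+1}}-T_{p_i}]_{x,h_j}\le CFh_i$ for $i\ge j$. Since $T_{p_i}\to T_x$, summation yields
\begin{equation}\label{eq:tovertex}
[T_x-T_p]_{x,h_j}\le CFh_j\qquad\text{for either endpoint }p\text{ of }e_j(x).
\end{equation}

For $x\ne y$, let $j$ be the largest index for which $e_j(x)$ and $e_j(y)$ have a common endpoint $p$. By the separation of lenses, $\frac34h_{j+1}\le|x-y|\le2h_j$. Applying \eqref{eq:tovertex} to $x$ and to $y$ gives $[T_y-T_x]_{y,h_j}\le CFh_j$. This is the assertion, since $\p^\al T_y(y)=\p^\al f(y)$.
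\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $k\ge1$. The nondegenerate continuum $K\subset\R^n$ of Definition \ref{def:K} has the following properties.
\begin{enumerate}
\item It is $k$-free, and every rectifiable curve in it is constant.
\item For $m\ge1$, it satisfies $(W_m)$ if and only if $m>k$.
\item If $m>k$, every distribution of order at most $m$ supported in $K$ has the form $\sum_{|\al|\le m}\p^\al\mu_\al$ with measures $\mu_\al$ on $K$. In particular $K$ satisfies $(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a): By Proposition \ref{prop:free}, each coordinate function is the uniform limit on $K$ of smooth functions whose gradients tend to $0$ uniformly on $K$. So it is constant along every rectifiable curve in $K$.

(b): Proposition \ref{prop:pairs} gives $(W_{k+1})$, because the terms of degree $k+1$ in $T_x^{k+1}f$ have coefficients bounded by $F$. Theorem \ref{thm:up} gives the higher orders. For $1\le m\le k$ the set is $m$-free, so $(W_m)$ fails by Remarks \ref{rem:S}.

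(c): Combine (b) with \eqref{eq:dist} and the Hahn--Banach and Riesz theorems.
\end{proof}

\begin{cor}\label{cor:orders}
Let $n\ge2$. The sets $\{m\ge1:(W_m)\text{ holds}\}$ which occur for compact subsets of $\R^n$ are exactly the empty set and the sets $\{m:m>k\}$, $k\ge0$.
\end{cor}

\begin{proof}
No other sets occur, by Theorem \ref{thm:up}. A cube gives $k=0$, and Theorem \ref{thm:main} gives $k\ge1$. A Cantor set gives the empty set, as one sees from locally constant functions with values $0$ and $1$.
\end{proof}

\begin{example}
Take $k=1$ and $x\ne y$ in $K$. By Proposition \ref{prop:pairs} and Hahn--Banach, there is a symmetric matrix of measures $\sigma$ on $K$, of mass at most $C|x-y|^2$, with
\[
\operatorname{div}\operatorname{div}\sigma=\delta_y-\delta_x+(y-x)\cdot\nabla\delta_x.
\]
Its support contains no rectifiable arc. So Smirnov's decomposition \cite{Sm} has no analogue for $\operatorname{div}\operatorname{div}$, even at the level of supports.
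\end{example}

\section{Diffeomorphisms of finite smoothness}

We show that a small $C^k$ bending of $K\times\{0\}$ in $\R^{n+1}$ destroys all relations between derivatives. Points of $\R^{n+1}$ are written $(z,t)$.

\subsection{Jets on graphs}

Fix $m\ge k$. For smooth $f$ on $\R^{n+1}$ and continuous $\varphi$ on $\R^n$, and for smooth $h$ on $\R^n$, put
\[
J_\varphi f(z):=\big(\p^\beta f(z,\varphi(z))\big)_{|\beta|\le m},\qquad I_ih(z):=J_0\big(t^i\,T^k_zh\big)(z).
\]
In the second formula $T^k_zh$ is a fixed polynomial, whose center is not differentiated. Thus $|I_ih|\le C|h|_k$ on $K$. Let $C^k_0$ be the Banach space obtained as the closure of $C_c^\infty(\R^n)$ in the $C^k$ norm.

\begin{lem}\label{lem:descent}
Let $0\le i\le m+1$. For every edge $e$, smooth function $h$ on $\R^n$ and $\eps>0$, there are $\varphi\in C^\infty_c(\R^n)$ and a smooth $f$ on $\R^{n+1}$ such that
\begin{enumerate}
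\item $\|\varphi\|_{C^k}<\eps$;
\item $f=t^i\,T^k_vh$ for $z$ near $v$, for both endpoints $v$ of $e$;
\item $|J_\varphi f-I_ih|<\eps$ on $K_e$.
\end{enumerate}
\end{lem}

\begin{proof}
We use downward induction on $i$. For $i=m+1$, take $\varphi=0$ and $f=t^{m+1}g(z)$, where $g$ equals $T^k_vh$ near each endpoint $v$. Both jets in (c) vanish.

Let $i\le m$ and assume the lemma for $i+1$. We first record a special case of this assumption. Let an edge have endpoints $p,q$, in either order. There is a smooth $h_0$ with $T^k_ph_0=0$, $T^k_qh_0=1$ and $|h_0|_k\le2$. To find it, take a continuous $g:K\to[0,1]$ with $g(p)=0$ and $g(q)=1$, approximate $(g,0,\dots,0)$ using Proposition \ref{prop:free}, and correct the small errors at $p$ and $q$ with fixed bump functions. The inductive hypothesis, applied to $h_0$, gives:

\smallskip
\noindent$(*)$ For every edge $[p,q]$ there are $\phi\in C_c^\infty$, with $\|\phi\|_{C^k}$ as small as we wish, and a smooth $u$, equal to $0$ for $z$ near $p$ and to $t^{i+1}$ for $z$ near $q$, such that $|J_\phi u|\le C(m,n)$ on $K_{[p,q]}$.
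\smallskip

By the Vandermonde determinant, the powers $(t-sy)^{i+1}$, $s=0,\dots,i+1$, are a basis of the forms of degree $i+1$ in $(t,y)$. Choose numbers $\lambda_s$ with
\begin{equation}\label{eq:vdm}
t^iy=\sum_{s=0}^{i+1}\lambda_s(t-sy)^{i+1}.
\end{equation}
Fix $\sigma$ with $N^\sigma\ge2m+5$. Let $\nu\ge\sigma$ be large and $\rho=N^{-j_\nu}$. The implied constants below may depend on $h$, but not on $\nu$.

\emph{The perturbation.} For each descendant $e'=[p,q]$ of $e$ in generation $j_\nu$, put
\[
y_{e'}:=\rho^{-1/2}\big(T^k_qh-T^k_ph\big).
\]
This polynomial has degree at most $k$. Within distance $\rho$ of $e'$ it satisfies $|\p^\al y_{e'}|\le C\rho^{k+1/2-|\al|}$ for $|\al|\le k$. In particular all its derivatives are $O(\rho^{1/2})$ there.

The $N^\sigma$ equal subsegments of $e'$ are edges. Number them from $p$, starting with $1$, and let $e'_s$ be the one with number $2s+2$, for $0\le s\le i+1$. No two of the edges $e'_s$ have a common endpoint, even for different $e'$. So there are cutoff functions $\theta_{e',s}$ with pairwise disjoint supports, equal to $1$ on $\La(e'_s)$, supported within distance $|e'_s|/4$ of $e'_s$, and with $|\p^\al\theta_{e',s}|\le C\rho^{-|\al|}$ for $|\al|\le k$. Apply $(*)$ to $e'_s$, oriented from $p$ towards $q$, to get $u_{e',s}$ and $\phi_{e',s}$ with $\|\phi_{e',s}\|_{C^k}\le\rho^{k+1}$. Put
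\[
\varphi:=\sum_{e',s}\theta_{e',s}\,\big(s\,y_{e'}+\phi_{e',s}\big).
\]
By the Leibniz rule, $\|\varphi\|_{C^k}=O(\rho^{1/2})$.

\emph{The function.} Fix $e'=[p,q]$ and omit the subscript $e'$. For $0\le s\le i+2$ let
\[
g_s:=t^i\,T^k_ph+\rho^{1/2}\sum_{s'<s}\lambda_{s'}\,(t-s'y(z))^{i+1}.
\]
Then $g_0=t^i\,T^k_ph$, and $g_{i+2}=t^i\,T^k_qh$ by \eqref{eq:vdm}. Assign to $e'_s$ the function
\[
g_s+\rho^{1/2}\lambda_s\,u_s\big(z,t-s\,y(z)\big),
\]
which equals $g_s$ near its first endpoint and $g_{s+1}$ near its second. To every other subsegment of $e'$ assign $g_s$, where $s$ is the number of chosen subsegments preceding it. These assignments agree near all common endpoints. Lemma \ref{lem:glue} gives a smooth $f$ satisfying (b).

\emph{The estimate.} Let $z\in K_{e'}$. The jets of the functions $(t-s'y)^{i+1}$ at $(z,\varphi(z))$ are bounded. If $z\in K_{e'_s}$, then $\varphi(z)-s\,y(z)=\phi_s(z)$. So the jet of $u_s(z,t-s\,y(z))$ at $(z,\varphi(z))$ is bounded as well, by $(*)$ and the chain rule. Hence
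\[
J_\varphi f(z)=J_\varphi\big(t^i\,T^k_ph\big)(z)+O(\rho^{1/2})=I_ih(z)+O(\rho^{1/2}),
\]
where the last step uses $|z-p|\le\rho$ and $\varphi=O(\rho^{1/2})$. For large $\nu$ this gives (a) and (c).
\end{proof}

\subsection{Generic graphs}

\begin{thm}\label{thm:graph}
For $\psi$ in a residual subset of $C^k_0$, the graph $\{(z,\psi(z)):z\in K\}$ is $m$-free for every $m$.
\end{thm}

\begin{proof}
Fix $m\ge k$. For $g\in C(K)$ let $\hat g=(g,0,\dots,0)$. Let $U(g,\eps)$ be the set of $\psi\in C_0^k$ for which some smooth $f$ satisfies $\sup_K|J_\psi f-\hat g|<\eps$. This set is open. We show that it is dense.

Let $\psi\in C^\infty_c$ and $\eta>0$. By Proposition \ref{prop:free} there is a smooth $h$ with $|I_0h-\hat g|<\eta$ on $K$. Lemma \ref{lem:descent}, with $i=0$ and $e=[0,\bfe]$, gives $\varphi$ and $f$ with $\|\varphi\|_{C^k}<\eta$ and $|J_\varphi f-\hat g|<2\eta$ on $K$. Let $\tilde f(z,t)=f(z,t-\psi(z))$. By the chain rule, $|J_{\psi+\varphi}\tilde f-\hat g|\le C_\psi\eta$ on $K$. Thus $\psi+\varphi\in U(g,\eps)$ for small $\eta$.

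Let $g$ range over a countable dense set, and $\eps$ over a sequence tending to $0$. By Baire's theorem, for a residual set of $\psi$ the uniform closure $\mathcal J$ of $\{J_\psi f\}$ contains $\hat g$ for every $g\in C(K)$. Now $\mathcal J$ is an algebra under the Leibniz product of jets. Let $x_j$ be a coordinate on $\R^{n+1}$, and let $g_j$ be its restriction to the graph. Then $J_\psi x_j-\hat g_j\in\mathcal J$ has the entry $1$ in the place of $\p_j$, and no other nonzero entry. Products of these elements and the $\hat g$ span all continuous families. So the graph is $m$-free. Finally, intersect the residual sets over $m$.
\end{proof}

\begin{cor}\label{cor:noninv}
In every dimension at least three, and for every $k\ge1$, there are a continuum $X$ and a $C^k$ diffeomorphism $\Phi$ of the ambient space, arbitrarily $C^k$-close to the identity, such that $X$ satisfies $(S)$, while $\Phi(X)$ is $m$-free for every $m$ and does not satisfy $(S)$.
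\end{cor}

\begin{proof}
Take $X=K\times\{0\}$ and $\Phi(z,t)=(z,t+\psi(z))$, with $\psi$ small and as in Theorem \ref{thm:graph}. Then $X$ satisfies $(S)$ by Theorem \ref{thm:main} and Remarks \ref{rem:S}(c). The set $\Phi(X)$ does not, by Theorem \ref{thm:S} and Remarks \ref{rem:S}(b).
\end{proof}

Since $(S)$ is invariant under $C^\infty$ diffeomorphisms, the finiteness of $k$ cannot be dropped.

\end{document}
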